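# Phase Separation in the Orthonickelate Model: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract**

Phase separation in the triplet boson model for orthonickelates is studied rigorously. For the classical model used in Monte Carlo simulations, the low-temperature phase diagram is found in every dimension $d\ge2$ and for all generic couplings. The Maxwell construction is proved, and every homogeneous equilibrium state is shown to approach a pure phase. The separation into charge-ordered and antiferromagnetic phases, however, depends on the classical approximation. In the unrestricted mean field approximation the low-temperature separation ends at concentration $5/6$, above which a homogeneous mixed phase is stable. For the quantum Hamiltonian, coexistence of these two phases is excluded in an explicit range of couplings.

## 1. Introduction

The rare-earth orthonickelates RNiO$_3$ show competing charge and magnetic orders, and phase coexistence has been observed in some of them [1,2]. One description reduces these compounds to spin-triplet hard-core bosons with transfer integral $t$, repulsion $V$ and exchange $J$. The model has charge-ordered (CO), antiferromagnetic (AFM) and boson superfluid (BS) phases. Between them the system may either separate or form a homogeneous mixed phase with several order parameters.

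Ryumshin et al. [3] applied the Maxwell construction to the pure phases in the mean field approximation (MFA) and reported, tentatively, that mixed phases have higher free energy. Panov et al. [4] tested this hypothesis by the classical Monte Carlo (MC) method on a $96\times96$ lattice at $V/J=4$, $t/J=1.5$. They observed BS–CO and CO–AFM separation, the first of which is known numerically for spinless bosons [5]. Later studies of the model and its extensions [6–8] also use classical simulations.

The aim of this paper is to decide the hypothesis at low temperature. We prove it for the classical model of [4] in the thermodynamic limit, for all generic couplings including the simulated ones (Theorem 2). We disprove its CO–AFM part in MFA, again including the simulated couplings (Theorem 1), and for the quantum Hamiltonian in a range of couplings (Theorem 3).

The closest rigorous results concern diluted spin systems and multitype lattice gases [9–11], where entropy stabilizes a staggered phase. We use the chessboard method for first-order transitions [12], in the form given by Biskup and Kotecký [13]. The additional difficulty here is that the occupation is continuous, and a continuum of mixed ground states connects the competing phases. The mixed phase of Theorem 1 is an analogue of the ferrimagnetic phase of the Blume–Emery–Griffiths model [14].

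## 2. Mean field approximation

Consider the lattice $\mathbb Z^d$, $d\ge2$, with $z=2d$ neighbors per site, and the Hamiltonian

$$
\hat H=\sum_{\langle ij\rangle}\big(-t\hat K_{ij}+V\hat n_i\hat n_j+J\hat{\boldsymbol\sigma}_i\hat{\boldsymbol\sigma}_j\big),\qquad
\hat K_{ij}=\sum_{m=0,\pm1}\big(\hat B_i^{m+}\hat B_j^m+\hat B_j^{m+}\hat B_i^m\big).\tag{1}
$$

Each site is empty or holds one spin-1 boson. We take $t,J>0$ and $V\ge0$, and put $U=V-J$ and $\nu=\mu/z$, where $\mu$ is the chemical potential. Up to a constant, $\hat H-\mu\sum\hat n_i$ is a sum of bond operators

$$
\hat h_\nu=-t\hat K+V\hat n\hat n'+J\hat{\boldsymbol\sigma}\hat{\boldsymbol\sigma}'-\nu(\hat n+\hat n'-1).
$$

Write an on-site wave function as $\psi=\sqrt q\,|0\rangle+\sqrt n\,|\mathbf u\rangle$. Here $q=1-n$, and $\mathbf u\in\mathbb C^3$ is a unit vector in the Cartesian triplet basis. The mean spin is $\mathbf S=n\mathbf s$ with $\mathbf s=-i\bar{\mathbf u}\times\mathbf u$. For a bond put

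$$
X=\sqrt{qq'},\qquad p=\sqrt{nn'},\qquad Y=p\,\bar{\mathbf u}\cdot\mathbf u'.
$$

Then $n+n'-1=p^2-X^2$, and Lagrange's identity gives

$$
1+\mathbf s\cdot\mathbf s'=|\bar{\mathbf u}\cdot\mathbf u'|^2+|\bar{\mathbf u}\times\mathbf u'|^2,\qquad 1=|\bar{\mathbf u}\cdot\mathbf u'|^2+|\mathbf u\times\mathbf u'|^2 .
$$

The mean of $\hat h_\nu$ in the state $\psi\otimes\psi'$ therefore has the two forms

$$
h_\nu=\nu X^2-2tX\operatorname{Re}Y+J|Y|^2+Jp^2|\bar{\mathbf u}\times\mathbf u'|^2+(U-\nu)p^2,\tag{2}
$$

$$
h_\nu=\nu X^2-2tX\operatorname{Re}Y+(V-\nu)|Y|^2+Jp^2|\bar{\mathbf u}\times\mathbf u'|^2+(U-\nu)p^2|\mathbf u\times\mathbf u'|^2.\tag{3}
$$

The pure phases correspond to the following sets of bond states:

- CO: $\{n,n'\}=\{0,1\}$;
- AFM: $n=n'=1$ and $\mathbf s\cdot\mathbf s'=-1$;
- BS$(n)$, $0\le n<1$: $\psi=\psi'$, with concentration $n$ and $\mathbf S=0$. This includes the empty lattice, BS$(0)$.

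**Ground state.** Fix $n,n'$. Every $Y\in[0,p]$ can be obtained with $\mathbf u'=\bar{\mathbf u}$, so (2) is minimal when $\bar{\mathbf u}\times\mathbf u'=0$ and $Y=\min(p,tX/J)$. The resulting function is homogeneous of degree two on the triangle $X,p\ge0$, $X+p\le1$. The origin is CO, and the side $X+p=1$ corresponds to $n=n'$. A negative minimum can be attained only on that side. There the function equals $w(n)-\nu(2n-1)$, with the continuously differentiable

$$
w(n)=\begin{cases}(V+2t)n^2-2tn,& n\le t/(t+J),\\ Un^2-t^2(1-n)^2/J,& n\ge t/(t+J).\end{cases}
$$

The first branch is BS$(n)$, and the point $n=1$ is AFM.

CO is a minimizer exactly when $h_\nu\ge0$. Testing on AFM and BS states shows that this requires $\nu\le U$ and $\nu(V-\nu)\ge t^2$. By (3), these conditions suffice. Thus CO is a minimizer in the window

$$
\nu_-\le\nu\le\min(\nu_+,U),\qquad \nu_\pm=\tfrac12\big(V\pm\sqrt{V^2-4t^2}\big).
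$$

If $t^2<JU$, then $\nu_-<U<\nu_+$ and $w$ is strictly convex. If $t^2>JU$, the window is $[\nu_-,\nu_+]$ for $V>2\max(t,J)$ and is empty for $V<2\max(t,J)$. The second branch of $w$ is then strictly concave. The convex envelope of $w$ replaces it by a segment from some $n_1$ on the first branch to $n=1$, whose slope we denote by $2\nu_1$. With

$$
n_0=\frac12\left(1-\sqrt{\frac{V-2t}{V+2t}}\right),\qquad n_1=\max\left(0,\;1-\sqrt{\frac{J}{V+2t}}\right),
$$

we obtain the following table.

| Region | Couplings | Phases as $\mu$ grows | Maxwell intervals |
|---|---|---|---|
| I | $t^2<JU$ | BS, CO, AFM | $[n_0,\frac12]$, $[\frac12,1]$ |
| II | $t^2>JU$, $V>2\max(t,J)$ | BS, CO, BS, AFM | $[n_0,\frac12]$, $[\frac12,1-n_0]$, $[n_1,1]$ |
| III | $t^2>JU$, $V<2\max(t,J)$ | BS, AFM | $[n_1,1]$ |

Examples of these three sequences were found in [3] by comparing pure phases. The couplings simulated in [4] lie in region I.

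**Degeneracy at the ends of the CO window.** Let $\nu^*$ be an end of the window and $h=h_{\nu^*}$. We write $\asymp$ for two-sided bounds with positive constants. If $\nu^*=U$, formula (2) gives

$$
h\asymp X^2+p^2(1+\mathbf s\cdot\mathbf s')=qq'+nn'+\mathbf S\cdot\mathbf S'.\tag{4}
$$

If $\nu^*=\nu_\pm<U$, formula (3) gives

$$
h\asymp|rX\mathbf u-p\mathbf u'|^2+p^2|\bar{\mathbf u}\times\mathbf u'|^2,\qquad r=\sqrt{\nu^*/(V-\nu^*)}\ne1.\tag{5}
$$

The zeros of (4) have $X=0$. The zeros of (5) have $p=rX$ and $X\le1/(1+r)$.

Let P be the phase adjoining CO at $\nu^*$, and let $n^*$ be its concentration. In case (4), P is AFM and $n^*=1$. In case (5), P is BS with $n^*=r/(1+r)$, which equals $n_0$ or $1-n_0$. Put

$$
\tau=\operatorname{sgn}(2n^*-1),\qquad y=\tau(n+n'-1),\qquad y^*=|2n^*-1|.
$$

Since $y=\tau(p^2-X^2)$, both cases have the following property.

**(Z)** *On the zero set of $h$ one has $0\le y\le y^*$, with $y=0$ only on CO and $y=y^*$ only on P.*

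The two ends of the window have opposite $\tau$, and $h_\nu$ is affine in $\nu$. Hence CO is the only minimizer inside the window. At its ends, the zeros with $0<y<y^*$ are mixed states with exactly the energy of the separated state. The choice between them is made by fluctuations.

**Low temperatures.** The grand potential of a product of on-site density matrices is, up to a constant, the sum over bonds of $\Omega/z$, where

$$
\Omega(\rho,\rho')=z\operatorname{Tr}(\hat h_\nu\,\rho\otimes\rho')-T\mathcal S(\rho)-T\mathcal S(\rho')
$$

and $\mathcal S$ is the von Neumann entropy. Unrestricted MFA therefore amounts to minimizing $\Omega$ and placing $\rho,\rho'$ on the sublattices $A,B$. Let $\Sigma(y)=-y\ln y-(1-y)\ln(1-y)$.

**Theorem 1.** *In region I, at low $T$, the MFA concentration jumps at $\mu=zU+T\ln2+o(T)$, and the ends of the jump tend to $1/2$ and $5/6$ as $T\to0$. For fixed $n\in(5/6,1)$ the equilibrium state tends, up to symmetries, to the homogeneous state*

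$$
n_A=1,\qquad n_B=y=2n-1,\qquad|\mathbf S_A|=1,\qquad\mathbf S_B=-y\,\mathbf S_A .
$$

*Its free energy per site is below that of the Maxwell mixture of pure CO and AFM by $\frac T2[\Sigma(y)-(1-y)\ln3]+o(T)>0$.*

*Proof.* For $\mu=zU+\lambda T$ we have

$$
\Omega/T=(z/T)\operatorname{Tr}(\hat h_U\,\rho\otimes\rho')-\big[\lambda y+\mathcal S(\rho)+\mathcal S(\rho')\big].
$$

Relation (4) extends to density matrices by bilinearity. By compactness, as $T/z\to0$ and $\lambda$ converges, every limit of minimizers is a zero of (4) that maximizes the bracket among all such zeros.

At a zero one site is full, say $n=1$, and $\mathbf S\cdot\mathbf S'=-n'$. There are two cases.

- If $n'=0$, then $\rho$ is any triplet state. The bracket has maximum $\ln3$, attained by nonmagnetic CO.
- If $n'=y>0$, then $\rho$ is fully polarized, and $\rho'$ is supported on the empty state and the oppositely polarized state. The bracket is at most $\lambda y+\Sigma(y)$, with equality only for diagonal $\rho'$. Its maximum is $\ln(1+e^\lambda)$, attained at $y=1/(1+e^{-\lambda})$.

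Hence

$$
-\min\Omega/T\to\max\{\ln3,\ \ln(1+e^\lambda)\}.\tag{6}
$$

The branches cross at $\lambda=\ln2$, where $y=2/3$. The concentration $(1+y)/2$ is monotone in $\lambda$ and, at low $T$, avoids any given closed subinterval of $(1/2,5/6)$. This proves the statements about the jump and the limiting state.

For the pure CO and AFM solutions the bracket tends to $\ln3$ and $\lambda$, respectively. Their mixture thus has entropy $(1-y)\ln3$ per pair of sites. The difference $\Sigma(y)-(1-y)\ln3$ is concave, positive at $y=2/3$ and zero at $y=1$, so it is positive in between. ∎

In this state the charge order parameter $(n_A-n_B)/2=1-n$ and the Néel order parameter $|\mathbf S_A-\mathbf S_B|/2=n$ are both nonzero. The MFA interval $0.5<n<1$ of [3,4] is therefore incorrect at low positive temperature.

## 3. Thermal fluctuations in the classical model

In the model simulated in [4], each site carries a wave function with the uniform a priori measure $3n^2dn\,d\mathbf u$, where $d\mathbf u$ is the normalized measure on the sphere $S^5$. The bond energy is (2). We use the grand canonical ensemble and periodic lattices of $N$ sites with even side, $N\to\infty$.

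In this section $J=1$, $\ell=\ln(1/T)$, and $h=h_{\nu^*}$ as above. The letters $c,C$ denote positive constants independent of $T$. Put $\kappa=5/2$ if P is AFM and $\kappa=3$ if P is BS.

Since $h\ge0$, deleting bonds can only increase a partition function. We show that independent chains already give the correct power of $T$. For a symmetric set $\mathcal E$ of bond states, let $R_{\mathcal E}$ be the integral operator with kernel $1_{\mathcal E}\,e^{-h/T}$, and let $R$ be the unrestricted operator.

**Lemma 1.** *For small $T$ and every $\eta>0$,*

$$
\|R\|\le CT^2,\qquad\|R_{\{y\ge\eta\}}\|\le C_\eta\,\ell^{1/2}\,T^\kappa .
$$

*Proof.* Suppose that the integral of $e^{-h/T}$ over either one of $\mathbf u,\mathbf u'$ is at most $I(n,n')$. By the Schur test in these variables, it suffices to bound the kernel $k=3p^2I$ on $L^2([0,1],dn)$.

*AFM case.* The matrix $1+\hat{\boldsymbol\sigma}\cdot\mathbf s'$ has eigenvalues $1-|\mathbf s'|$, $1$ and $1+|\mathbf s'|$. So $1+\mathbf s\cdot\mathbf s'\ge\xi$, where $\xi$ is the weight of $\mathbf u$ on the last two eigenvectors. This weight has probability density $2\xi$. By (4) we may take $I=C(1+p^2/T)^{-2}e^{-cX^2/T}$, and then

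$$
k\le CT^2(nn'+T)^{-1}e^{-cqq'/T}.
$$

On the set $nn'\ge\eta$, which contains $\{y\ge\eta\}$,

$$
\iint k^2\le C_\eta T^4\iint e^{-2cqq'/T}dq\,dq'\le C_\eta T^5\ell .
$$

On the set $nn'\le1/4$ we may assume $n'\le1/2$ by symmetry. Integrating first over $n'$ gives

$$
\iint k^2\le CT^4\int_0^1\frac{e^{-c(1-n)/T}}{T(n+T)}\,dn\le CT^4 .
$$

These Hilbert–Schmidt bounds prove both claims.

*BS case.* We have

$$
|rX\mathbf u-p\mathbf u'|^2=(p-rX)^2+rXp\,|\mathbf u-\mathbf u'|^2\ge\max\Big\{(p-rX)^2,\ \tfrac14(p+rX)^2|\mathbf u-\mathbf u'|^2\Big\}.
$$

By (5), a Gaussian integration over $S^5$ gives

$$
k\le CT^{5/2}(p^2+X^2+T)^{-3/2}e^{-c(p-rX)^2/T}.
$$

For $v=q+n'\le1$ we have $p^2+X^2=v-2qn'\ge v/2$. Otherwise $n+q'\le1$ and the symmetric bound holds. Therefore

$$
\iint k^2\le CT^5\int_0^1\frac{v\,dv}{(v+T)^3}\le CT^4 .
$$

On $\{y\ge\eta\}$ we have $p^2+X^2\ge\eta$. Moreover,

$$
\partial_n(p-rX)=\tfrac12\sqrt{n'/n}+\tfrac r2\sqrt{q'/q}\ge\tfrac12\min(1,r).
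$$

The integral of $k$ over either variable on this set is thus at most $C_\eta T^{5/2}T^{1/2}$, and the Schur test finishes the proof. ∎

Now shift the chemical potential:

$$
\mu=z\nu^*+\tau aT\ell,\qquad a\in[a^*/2,\,2a^*],\qquad a^*=2(\kappa-2)/y^*.\tag{7}
$$

Up to a constant, the Gibbs weight is $\prod_{\langle ij\rangle}e^{-h/T}\prod_iT^{-a\tau(n_i-1/2)}$. Let $Z$ be its integral, and put

$$
\zeta=\lim Z^{1/N},\qquad\gamma(a)=\min(2,\ \kappa-ay^*/2).
$$

All estimates below are uniform in $a$.

To bound $\zeta$ from below, restrict the integration in one of the following ways. Each ensures $h\le CT$ on every bond.

1. For CO, take $q\le T$ on $A$ and $n\le T$ on $B$. The measure is at least $T^4$ per pair of sites.
2. If P is AFM, take $q\le\sqrt T$, and let $\mathbf u$ have weight at least $1-T$ on $m=+1$ for $A$ and on $m=-1$ for $B$. The measure is at least $T^{5/2}$ per site.
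3. If P is BS, take all sites within distance $\sqrt T$ of one state of BS$(n^*)$. The state space has dimension six, so the measure is at least $cT^3$ per site.

Including the site factors, we obtain

$$
\zeta\ge cT^{\gamma(a)}.\tag{8}
$$

Measure the distance between on-site states by the norm of the difference of their projectors, and between bond states by the larger of the two on-site distances. Fix a small $\delta>0$. Call a bond *bad* if it is farther than $\delta$ from both CO and P.

The transfer operator $\tilde R_{\mathcal E}$ of a chain is obtained by multiplying the kernel of $R_{\mathcal E}$ by $T^{-ay/2}$. We claim that, for some $c_\delta>0$ and small $T$,

$$
\|\tilde R\|\le T^{\gamma(a)-o(1)},\qquad\|\tilde R_{\rm bad}\|\le T^{\gamma(a)+c_\delta}.\tag{9}
$$

For the first bound, split the kernel into the parts $y\le\eta$, $\eta<y\le y^*+\eta$ and $y>y^*+\eta$. By Lemma 1 the first two have norms at most $CT^{2-a\eta/2}$ and $C_\eta\ell^{1/2}T^{\kappa-a(y^*+\eta)/2}$. By (Z) the third is exponentially small in $1/T$. Since $\eta$ is arbitrary, the bound follows.

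For the second bound, (Z) and compactness give an $\eta>0$ such that every bad bond has $h\ge\eta$ or $\eta\le y\le y^*-\eta$. The first part is exponentially small. The second has norm at most $C_\eta\ell^{1/2}T^{\kappa-ay^*/2+a\eta/2}$. This proves (9).

Keeping only the bonds along one axis gives $\zeta\le\|\tilde R\|$. With (8), this yields

$$
\ell^{-1}\ln\zeta\to-\gamma(a).\tag{10}
$$

A symmetric nearest-neighbor interaction is reflection positive with respect to planes of sites. For an event $\mathcal A$ on a unit cube, consider the probability that all its images under repeated reflections in these planes occur. Let $\mathfrak p(\mathcal A)$ be the limit of the $N$-th root of this probability. The function $\mathfrak p$ is subadditive [13]. We need the following case of [13, Theorem 2.5].

**Forbidden gap theorem (Biskup–Kotecký).** *Let $d\ge2$, and let two cube events $\mathcal G_1,\mathcal G_2$ be unable to occur together on the same or adjacent cubes. For every $\varepsilon>0$ there is $\delta_0(\varepsilon,d)>0$ such that, if $\mathfrak p\big((\mathcal G_1\cup\mathcal G_2)^c\big)<\delta_0$, then every translation-ergodic Gibbs state gives probability at least $1-\varepsilon$ to one of the two events.*

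Let $\mathcal G_1$ be the event that all bonds of the cube are within $\delta$ of CO, and $\mathcal G_2$ the same event for P. Adjacent cubes share a bond, so these events are incompatible.

**Lemma 2.** *For fixed small $\delta$, $\mathfrak p\big((\mathcal G_1\cup\mathcal G_2)^c\big)\to0$ as $T\to0$, uniformly in $a$.*

*Proof.* Suppose first that a given bond of the cube is bad. Its reflections fill a fraction $\phi=2^{1-d}$ of the lines parallel to it. After deleting the bonds in all other directions, we see that $\mathfrak p$ of this event is at most

$$
\|\tilde R_{\rm bad}\|^{\phi}\,\|\tilde R\|^{1-\phi}/\zeta .
$$

This tends to zero by (8) and (9).

There remain cubes with no bad bond but with bonds of both types. If P is BS, such cubes do not exist, because one site cannot have $n$ close both to $n^*$ and to $\{0,1\}$.

If P is AFM, every site of such a cube is "empty" ($n\le\delta$) or "full" ($n\ge1-\delta$), and empty sites are not adjacent. Some site is empty. Its sublattice within the cube is not entirely empty, since an AFM bond is present. That sublattice is connected by face diagonals, so some two-dimensional face has one empty and three full sites.

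The reflections of this face fill a fraction $2^{2-d}$ of the planes parallel to it. In each such plane, full rows alternate with half-empty rows. We keep the bonds along the full rows. For each full site of a half-empty row, we also keep its bond to the full row below and its bond to the empty site on its right. All other bonds touching the plane are deleted.

Use the function $I$ from the AFM case of Lemma 1. Integration over an empty site gives $CT^2e^{-cq'/2T}$, where $q'$ refers to the full site attached to it. Integration over that full site gives a further factor $CT$ from $q'$ and $CT^2$ from its spin. Each such pair thus contributes $CT^5$. By Lemma 1, the full rows contribute $C\ell^{1/2}T^{5/2}$ per site.

The mean of $n_i-1/2$ over the plane is at most $(1+\delta)/4$. The weight of the plane per site is therefore at most

$$
C\ell^{1/2}\,T^{5/2-a(1+\delta)/4}\le T^{\gamma(a)+c},
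$$

because $\gamma(a)\le5/2-a/2$. The other planes contribute at most $\|\tilde R\|$ per site. Division by (8) and subadditivity complete the proof. ∎

## 4. Results for the classical model

Call a Gibbs state *$\varepsilon$-pure* if there is a single set among CO, AFM and the BS$(n)$ such that each bond lies within $\varepsilon$ of that set with probability at least $1-\varepsilon$.

**Theorem 2.** *Let $d\ge2$, and let the couplings lie in region I, II or III.*

*(a) For each interval of the table and all sufficiently low $T$, the concentration has a jump as a function of $\mu$. As $T\to0$, the ends of the jump tend to the ends of the interval.*

*(b) The jumps are located at*

$$
\mu_{\rm CO-AFM}=z(V-J)+(1+o(1))\,T\ln(J/T),
$$

$$
\mu_{\rm CO-BS}=z\nu_\pm\pm\left(2\sqrt{\frac{V+2t}{V-2t}}+o(1)\right)T\ln(J/T),\qquad\mu_{\rm BS-AFM}=z\nu_1+o(1).
$$

*(c) For every $\varepsilon>0$ and every bounded range of $\mu$, all translation-ergodic Gibbs states at sufficiently low $T$ are $\varepsilon$-pure.*

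*Proof.* We use two standard consequences of the variational principle [15].

First, the concentrations of translation-invariant Gibbs states fill the interval between the one-sided $\mu$-derivatives of the pressure. Both ends of this interval are attained by ergodic states.

Second, if $T\to0$ and $\nu\to\nu_0$, the bond distributions of such states concentrate on the minimizers of $h_{\nu_0}$. Indeed, the entropy relative to the a priori measure is nonpositive, so the mean of $\sum h_\nu$ per site is at most the corresponding grand potential. Integration near one minimizing configuration bounds the latter by $d\min h_{\nu_0}+o(1)$.

Consider an end of the CO window, with $\mu$ as in (7). Apply Lemma 2 and the forbidden gap theorem with arbitrarily small $\delta$ and $\varepsilon$. At low $T$, every ergodic state is then $\varepsilon$-pure, of type CO or P. The one-sided derivatives of the pressure thus correspond to concentrations within $o(1)$ of $1/2$ or $n^*$.

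The functions in (10) are convex in $a$, with derivative $\tau(n-1/2)$. Hence $n\to1/2$ for fixed $a<a^*$, and $n\to n^*$ for fixed $a>a^*$. A monotone function that avoids the intermediate values must jump, and it does so at $a=a^*+o(1)$. We have $a^*=1$ for AFM and $a^*=2/(1-2n_0)$ for BS, which gives (a) and (b) for these transitions.

At $\nu_1$ the minimizers are exactly BS$(n_1)$ and AFM. Define $\mathcal G_1,\mathcal G_2$ by these two sets. Their site concentrations differ, so a cube in neither event contains a bond farther than $\delta$ from both sets. For $\nu$ near $\nu_1$, the energy of that bond exceeds the minimum by a fixed amount. The above bound on the grand potential then gives $\mathfrak p\le e^{-c/T}$, and the forbidden gap theorem applies. At fixed $\nu<\nu_1$ the concentration is at most $n_1+o(1)$, while at fixed $\nu>\nu_1$ it tends to 1. This gives the remaining jump.

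For (c), take any sequence of ergodic states with $T\to0$ and $\nu\to\nu_0$. If $\nu_0$ is not a transition value, the minimizers form a single pure set, and the states concentrate on it.

Otherwise, pass to a subsequence on which $\mu$ is at, below or above the jump. States at the jump were treated above. Below it, the concentration is at most $n_a+o(1)$, where $n_a$ is the left end of the interval. On the minimizers $(n+n')/2\ge n_a$, with equality only on the corresponding pure set; at the ends of the CO window this is (Z). The bond distributions therefore concentrate on that set. The argument above the jump is symmetric. ∎

A jump of the concentration means that the free energy is affine in $n$ across it, which is the Maxwell construction. Every translation-invariant equilibrium state with $n$ inside the jump is a mixture of states of the two pure types. No homogeneous phase retains two order parameters as $T\to0$.

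For $V/J=4$, $t/J=1.5$ the limiting intervals are $[n_0,1/2]$ and $[1/2,1]$, with $n_0=(1-1/\sqrt7)/2\approx0.311$. Both kinds of separation seen in [4] therefore exist in the thermodynamic limit. The theorem is asymptotic and does not locate the binodals at the temperatures of that simulation, where BS–CO separation was seen at $n=0.25$. Purity is a local property, and no long-range Néel or superfluid order is asserted.

The difference from Theorem 1 comes from the size of the entropies. In MFA, the mixing entropy of sublattice $B$ competes with the finite spin entropy $\ln3$ of CO. In the classical model, the entropy advantage of CO grows as $\ln(J/T)$ and overwhelms the mixing entropy.

## 5. Results for the quantum model

Let $e(n)$ be the exact ground-state energy per site of (1), that is, the minimum over translation-invariant states with mean concentration $n$. It is convex and continuous. Separation into phases with $n=1/2$ and $n=1$ would make it affine on $[1/2,1]$. We test this with an Anderson-type cluster bound [16] and with trial states, in the spirit of the energy comparisons used for the $t$–$J$ model [17].

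**Theorem 3.** *Let $V\ge2J+2t$. Assume that either* (i) *$V>(6+2/z)J$, or* (ii) *$d=2$ and $16t^2\le J(V-2J)$. Then*

$$
e(n)<2(1-n)\,e(\tfrac12)+(2n-1)\,e(1)\qquad\text{for all }\tfrac12<n<1.\tag{11}
$$

*Moreover, there are $\varepsilon,T_0>0$ such that for $T<T_0$ no coexistence interval contains $[\frac12+\varepsilon,1-\varepsilon]$.*

For $V\ge7J$ we have $(V-2J)^2>4JU$. The theorem thus covers the whole part of region I with $V\ge7J$, on both the square and the cubic lattice.

*Proof.* For $b>0$ let $G(b)$ be the positive root of

$$
G\,\big(G+(z-1)b\big)=zt^2.
$$

It decreases strictly with $b$.

*Lower bound at half filling.* Put $b=(V-2J)/2\ge t$ and $\hat q=1-\hat n$. We have

$$
\hat{\boldsymbol\sigma}\hat{\boldsymbol\sigma}'\ge-2\hat n\hat n',\qquad 2\hat n\hat n'=\hat n\hat n'+\hat q\hat q'+(\hat n+\hat n'-1).
$$

The last bracket has zero mean at $n=1/2$. So $2e(1/2)$ is at least the lowest eigenvalue of

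$$
\sum_{j\sim0}\big[-t\hat K_{0j}+b(\hat n_0\hat n_j+\hat q_0\hat q_j)\big],
$$

which acts on the star formed by site $0$ and its neighbors. The empty and the filled star have positive energy.

Consider the sector with $l+1$ bosons, $0\le l\le z-1$, and put $l'=z-1-l$. The diagonal term equals $bl$ if the center is occupied and $bl'$ if it is empty. Hopping connects each basis state of the first kind to $l'+1$ states, and each of the second kind to $l+1$ states. The hopping block therefore has norm at most $t\sqrt{(l+1)(l'+1)}$. For $G=G(b)$,

$$
(G+bl)(G+bl')=zt^2+b^2ll'\ge t^2(l+1)(l'+1).
$$

The star operator is thus at least $-G(b)$, and

$$
2e(\tfrac12)\ge-G(b).\tag{12}
$$

*Full filling.* Choose a ground state at $n=1$ that is invariant under all lattice symmetries, and write $\langle\hat{\boldsymbol\sigma}_i\hat{\boldsymbol\sigma}_j\rangle=-\chi$ for neighbors. Addition of angular momenta gives $\hat{\boldsymbol\sigma}_0\sum_{j\sim0}\hat{\boldsymbol\sigma}_j\ge-(z+1)$ [16]. Hence

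$$
2e(1)=z(V-\chi J),\qquad\chi\le1+1/z.\tag{13}
$$

*Case (i).* Create a hole in this state by the operation $\rho\mapsto\sum_m\hat A_m\rho\hat A_m^+$, where

$$
\hat A_m=\Big(\cos\theta+\frac{\sin\theta}{\sqrt z}\sum_{j\sim0}\hat K_{0j}\Big)\hat B_0^m.
$$

Different positions of the hole are orthogonal, so $\sum_m\hat A_m^+\hat A_m=1$ on the filled star.

The hopping energy of the new state is $-2t\sqrt z\sin\theta\cos\theta$. With the hole at the center, $z$ bonds are lost, and the interaction energy changes by $-2e(1)$. With the hole at $j$, the spin from $j$ sits at the center. It loses $z-1$ further exchange bonds, each of energy $-\chi J$, and acquires $z-1$ new ones, each of energy at most $J$.

With $b_1=(2+1/z)J$, the total change of energy is therefore at most

$$
-2e(1)-2t\sqrt z\sin\theta\cos\theta+(z-1)b_1\sin^2\theta .
$$

Its minimum over $\theta$ is $-2e(1)-G(b_1)$.

Apply this operation at all sites of $4\mathbb Z^d$. No bond touches two of these stars, so the changes add. Averaging over translations gives, for $\alpha=4^{-d}$,

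$$
e(1-\alpha)\le(1-2\alpha)e(1)-\alpha G(b_1).
$$

By (12), this lies below the right side of (11) by at least $\alpha[G(b_1)-G(b)]$. The difference is positive because (i) means $b>b_1$.

*Case (ii).* Leave the diagonals $x_1+x_2\equiv0\pmod3$ empty and fill all other sites. The bosons form disjoint zigzag chains. Put each chain in the valence-bond state of Affleck, Kennedy, Lieb and Tasaki [18], for which $\langle\hat{\boldsymbol\sigma}_i\hat{\boldsymbol\sigma}_j\rangle=-4/3$. The occupations are fixed, so the hopping has zero mean, and

$$
e(\tfrac23)\le\tfrac23\big(V-\tfrac43J\big).
$$

By (12) and (13), the right side of (11) at $n=2/3$ is at least $\frac23(V-\frac54J)-\frac13G(b)$. The difference is at least $\frac13[J/6-G(b)]$. It is positive because $G(b)<4t^2/(3b)\le J/6$.

In both cases (11) holds at one interior point, and hence at all of them by convexity. Finally, the free energy satisfies $e-T\ln4\le f\le e$. By continuity of $e$, it is not affine on $[\frac12+\varepsilon,1-\varepsilon]$ when $\varepsilon$ and $T$ are small. ∎

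In high dimension we can treat all of region I. Bergamaschi [19], extending work of Brandão and Harrow, proved that for $N$ sites and $M$ bonds of bounded norm the exact free energy differs from its minimum over product states by $O(N^{1/3}M^{2/3})$, at any temperature. Here this is $O(Jz^{2/3})$ per site.

Hence (6) also holds for the exact quantum grand potential when $z\to\infty$ with $z^{2/3}\ll T/J\ll z$. By convexity, the concentration at $\mu=zU+\lambda T$ tends to $1/2$ for $\lambda<\ln2$, and to $\frac12+\frac12(1+e^{-\lambda})^{-1}$ for $\lambda>\ln2$. The limit passes continuously through $(5/6,1)$, so CO–AFM coexistence is absent in this regime too.

## 6. Conclusion

The phase separation hypothesis has been proved at low temperature for the classical triplet boson model, in all dimensions $d\ge2$ and for all couplings off the boundaries of regions I–III. The limiting coexistence intervals and the leading temperature shifts of the CO boundaries were found explicitly.

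The agreement between MFA and classical MC on CO–AFM separation depends on restricting MFA to pure phases. Without this restriction, a homogeneous charge-ordered ferrimagnet is the low-temperature MFA equilibrium state for $5/6<n<1$.

For the quantum Hamiltonian, CO–AFM separation fails throughout the part of region I with $V\ge7J$, and on the square lattice also at smaller $V$ when hopping is weak. Classical simulations therefore cannot establish it for the quantum system. The quantum model on the square lattice at $V/J=4$, $t/J=1.5$ is not covered by Theorem 3 and remains open.
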